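# Limited lookahead with one hardness argument and one linear program

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kroer and Sandholm classified the complexity of playing against an opponent with limited lookahead. They also gave a linear program for the game induced by prescribing that opponent's optimal actions. We give simpler proofs of both results. One short argument replaces their three hardness proofs, avoids Håstad's theorem, and works for information sets of size 2 instead of 6. A telescoping identity yields the linear program, with a size bound that is linear rather than exponential in the lookahead.

## 1. Previous results and what is new

Kroer and Sandholm [KS] study a rational *leader* facing a *follower* who looks $k$ moves ahead. Their main result is the following classification (their Figure 2).

| Follower | Optimal commitment | Nash equilibrium |
|---|---|---|
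| singleton information sets, $k=1$, static or adversarial ties | polynomial | polynomial |
| (a) singletons, $k=1$, favorable ties | NP-hard to approximate better than $7/8$ (their Theorem 1) | polynomial |
| (b) singletons, $k\ge2$, any ties | NP-hard (their Theorem 2) | PPAD-hard |
| (c) larger information sets, any ties | NP-hard from size 6, even for $k=1$ (their Theorem 3) | PPAD-hard |

Their remaining theorem, Theorem 4, has the longest proof. Once the follower's optimal actions are prescribed, it says that the equilibria of the induced zero-sum game are computed by a linear program of size
$$O\Big(|S|+\sum_I |A_I|\,B^{\min\{k,k'_I\}}\Big). \tag{1}$$
Here $S$ is the game tree and $B$ is its maximum branching factor. The sum runs over follower information sets $I$, with action set $A_I$ and subtree height $k'_I$. I know of no later simplification of these proofs.

We reprove the classification and Theorem 4, with the following changes.

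**Hardness.** The three reductions in [KS] have three separate soundness proofs. Two of them give the follower an outside option worth $2/3$ and analyze the leader's mixed strategies around that threshold.

We use a single evaluation function: 0 if the game has been lost, and 1 otherwise. Against a leader who plays a truth assignment, it makes the follower an ideal teammate in all three cases. Soundness is then one inequality, valid for every follower. The basic PCP theorem replaces Håstad's optimal inapproximability theorem [H], which is built on top of it. Exact NP-hardness needs neither.

**The linear program.** The proof in [KS] passes through six linear programs. We write one, and verify its incentive constraints with one identity. The factor $B^{\min\{k,k'_I\}}$ in (1) improves to $\min\{k,k'_I\}$.

**Credit.** The game gadgets are known.

- The follower-first round below is the game in Theorem 1 of [KS].
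- The leader-first round is a small variant of the common-payoff game of Chu and Halpern [CH].
- Celli and Gatti [CG, Theorems 4–5] repeat the follower-first round to amplify hardness for team games. Case (a) alone is essentially their argument.
- Strong inapproximability is also known for Bayesian Stackelberg games [LCM], which fall under (b).

The new step is the evaluation function that lets the team-game argument cover (b) and (c) too, under every tie-breaking rule.

For the linear program, Lemma 3 below is the classical argument for constrained games [C, vS]. Value and slack variables for lookahead appear in [KS, KFS], with a separate copy for each information set from which the follower looks ahead. Our size bound comes from sharing these variables and subtracting consecutive equations.

## 2. The model

The game is a finite tree $S$ with moves by Nature, the leader and the follower. Both players have perfect recall, all data are rational, and payoffs are nonnegative. As in [KS], the nodes of a follower information set $I$ have a common depth $d(I)$.

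The follower has an evaluation function $h:S\to\mathbb Q$ and knows the leader's strategy. Let $r_s$ be the product of the probabilities of Nature's and the leader's moves on the path to node $s$.

At $I$, the follower cuts the tree at depth $d(I)+k$. A *plan* at $I$ specifies her play at $I$ and at her later information sets in the cut tree. Its *value* is
$$\sum_s r_s\,h(s)\,\Pr[\text{the plan makes all her moves on the path from } I \text{ to } s].$$
The sum runs over the leaves of the cut tree below $I$, including true leaves above the cut. An action is *optimal* if it begins a plan of maximum value. As in equations (2)–(3) of [KS], we do not divide by the probability of reaching $I$. This does not change the optimal actions when that probability is positive.

The follower plays only optimal actions. She may break ties by a fixed order (*static*), to maximize the leader's payoff (*favorable*), or to minimize it (*adversarial*). Write $u(\sigma)$ for the leader's payoff from committing to strategy $\sigma$, and put $\mathrm{OPT}=\sup_\sigma u(\sigma)$. In a *Nash equilibrium*, the follower plays only optimal actions and the leader best-responds.

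## 3. Hardness

**Theorem 1.** *Fix $\rho\in(0,1]$ and one of the following settings:*

- *(a) singleton follower information sets, $k=1$, favorable ties;*
- *(b) singleton follower information sets, any $k\ge2$, any tie-breaking rule;*
- *(c) follower information sets of any fixed size $w\ge2$, any $k\ge1$, any tie-breaking rule.*

*It is NP-hard to find a commitment $\sigma$ with $u(\sigma)\ge\rho\cdot\mathrm{OPT}$.*

This contains Theorems 1–3 of [KS].

For a 2-CNF formula, let $\mathrm{sat}>0$ be the largest fraction of clauses that one assignment satisfies. We use two standard facts.

- **(F1)** Computing $\mathrm{sat}$ is NP-hard [GJS].
- **(F2)** For some constant $\gamma<1$, computing a number in $[\gamma\cdot\mathrm{sat},\,\mathrm{sat}]$ is NP-hard. This is the PCP theorem in its MAX-2SAT form [ALMSS, PY].

**Proof.** Take a formula with $m$ clauses. By repeating literals, write each clause $C$ as $\ell_{C,1}\vee\dots\vee\ell_{C,w}$, where $w=2$ in (a) and (b).

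*The game.* A round is played in one of two orders.

- **In (a) and (b):** Nature draws a uniformly random clause $C$. The follower sees $C$ and picks a position $i$. The leader sees only the variable of $\ell_{C,i}$ and gives it a truth value. The round is won if the literal is true.
- **In (c):** Nature draws a uniformly random pair $(C,j)$. The leader sees only the variable of $\ell_{C,j}$ and gives it a truth value. If the literal is false, the round is lost. Otherwise the follower sees only $C$ and picks a position $i$. The round is won if $i=j$.

The follower's information sets have size 1 and $w$, respectively. Put $\lambda=1$ in the first order and $\lambda=1/w$ in the second. Suppose the leader makes literal $\ell$ true with probability $\alpha(\ell)$, and the follower picks $i$ at $C$ with probability $\beta(C,i)$. In either order, the round is won with probability
$$\frac{\lambda}{m}\sum_C\sum_i\beta(C,i)\,\alpha(\ell_{C,i}). \tag{2}$$

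Play up to $t$ rounds: attach to each winning leaf a fresh copy of the round, with its own information sets, until there are $t$ layers. Both players get 1 if all $t$ rounds are won, and 0 otherwise. The game has perfect recall, and its size is polynomial for fixed $t$. Set
$$h=0\text{ at losing leaves},\qquad h=1\text{ at all other nodes}.$$

*Upper bound.* Given $\sigma$, compute $\frac1m\sum_C\max_i\alpha(\ell_{C,i})$ in each copy of the round. Let $W(\sigma)$ be the largest of these numbers. If the variables are assigned independently according to $\alpha$, clause $C$ is satisfied with probability at least $\max_i\alpha(\ell_{C,i})$. Hence $W(\sigma)\le\mathrm{sat}$.

By (2), each copy, once entered, is won with probability at most $\lambda W(\sigma)$, whatever the follower does. So
$$u(\sigma)\le(\lambda W(\sigma))^t. \tag{3}$$

*Lower bound.* Let the leader play a best assignment in every copy. Consider a follower information set that is reached with positive probability and whose clause is satisfied.

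In (b) and (c), picking a false literal surely loses within the lookahead, so it has value 0. Picking a true literal has positive value, because continuing to pick true literals wins the whole game with positive probability. Thus every optimal action picks a true literal. In (a), all actions tie, and a favorable follower does at least as well as one who picks true literals. In all cases, (2) gives
$$\mathrm{OPT}\ge(\lambda\cdot\mathrm{sat})^t. \tag{4}$$

*Conclusion.* If $u(\sigma)\ge\rho\cdot\mathrm{OPT}$, then (3) and (4) give
$$\rho^{1/t}\,\mathrm{sat}\le W(\sigma)\le\mathrm{sat},$$
and $W(\sigma)$ is computable in polynomial time. For $\rho=1$, take $t=1$ and apply (F1). Otherwise take a constant $t$ with $\rho^{1/t}\ge\gamma$ and apply (F2). ∎

**Remark.** Some input like (F2) is to be expected, even for the ratio $7/8$ in (a). In that setting, delete the follower's non-optimal actions and weight each leaf by its payoff times Nature's probability. Join two leaves if they require different actions at the same information set. Then $\mathrm{OPT}$ is the maximum weight of an independent set, and every independent set yields a commitment worth at least its weight. So Theorem 1 of [KS] already implies that weighted independent set is hard to approximate within a constant factor.

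## 4. The induced game

A *prescription* $\mathcal A$ gives, for each follower information set $I$, a nonempty set $A_I^*\subseteq A_I$ and a strategy $\sigma^I$ for her hypothetical later play. The *prescribed plans* at $I$ play an action of $A_I^*$ and then follow $\sigma^I$.

As in [KS], the prescribed play must be a best response under $h$, and strict preference is expressed by a given margin $\varepsilon>0$. Thus a leader strategy *induces* $\mathcal A$ if, at every $I$:

- all prescribed plans have maximum value;
- every plan beginning outside $A_I^*$ is worse by at least $\varepsilon$.

In the *induced game*, the leader chooses a strategy inducing $\mathcal A$. The follower uses only actions in the sets $A_I^*$ and minimizes the leader's payoff.

**Theorem 2.** *Given $\mathcal A$ and $\varepsilon$, one can construct in polynomial time a linear program with*
$$O\Big(|S|+\sum_I|A_I|\min\{k,k'_I\}\Big)$$
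*variables, constraints and nonzero entries. It is infeasible if no strategy induces $\mathcal A$. Otherwise its optimal primal and dual solutions give exactly the Nash equilibria of the induced game.*

In particular, an equilibrium can be found in polynomial time. Since $n\le B^n$ for $B\ge2$, this implies Theorem 4 of [KS]. If $B=1$, there is nothing to compute.

### Sequence form

We use the standard sequence form [vS]. A strategy is represented by a vector that lists, for each move of the player, the product of her own move probabilities up to and including that move. One further coordinate, for the empty sequence, equals 1.

Such vectors are described by nonnegativity and by linear equations with $O(|S|)$ nonzero entries. Write $x$ for the leader's vector and $y$ for the follower's. The leader's payoff is $x^\top Uy$, where $U$ has at most one nonzero entry per leaf. Each $r_s$ is a constant times one coordinate of $x$.

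**Lemma 3.** *Let $X$ and $Y=\{y\ge0:Fy=f\}$ be nonempty polytopes. Consider the linear program*
$$\max\ f^\top p\quad\text{subject to}\quad F^\top p\le U^\top x,\quad x\in X. \tag{5}$$
*The saddle points of $x^\top Uy$ on $X\times Y$ are exactly the pairs consisting of an optimal $x$ and an optimal dual multiplier $y$ for the rows $F^\top p\le U^\top x$.*

**Proof.** For fixed $x$, LP duality shows that the maximum over $p$ is $\min_{y\in Y}x^\top Uy$. So (5) computes $\max_x\min_y x^\top Uy$.

Attaching multipliers $y\ge0$ to the stated rows gives the Lagrangian $x^\top Uy+p^\top(f-Fy)$. Its supremum over $p$ and $x\in X$ is $\max_x x^\top Uy$ if $y\in Y$, and $+\infty$ otherwise. So the dual computes $\min_y\max_x x^\top Uy$. The two values agree by strong duality, so the optimal pairs are exactly the saddle points. ∎

### Proof of Theorem 2

Let $Y$ be the follower's strategy polytope with the added equations $y_{Ia}=0$ for $a\notin A_I^*$. By Lemma 3, it suffices to express "$x$ induces $\mathcal A$" by a linear system of the stated size. Auxiliary variables are allowed.

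*The system.* For each $I$, each $a\in A_I$, and each cut depth $D$ with $d(I)<D\le d(I)+k$, introduce variables $v_D(I)$ and $q_D(Ia)$. Cutting at depth $d(I)+k'_I$ or deeper removes nothing below $I$, so we use the same variables for all such $D$. This leaves $\min\{k,k'_I\}$ depths for $I$. Impose
$$q_D(Ia)=\sum_s r_s\,h(s)+\sum_J v_D(J). \tag{6}$$
Here $s$ ranges over the leaves, and $J$ over the follower information sets, of the tree cut at depth $D$ whose last preceding follower move is $Ia$.

Call $v_D(I)-q_D(Ia)$ the *$D$-slack* of the move $Ia$. Require all slacks to be nonnegative. In addition, for each $I$, with $D=d(I)+k$, require:

- $D$-slack zero for every move used by a prescribed plan at $I$;
- $D$-slack at least $\varepsilon$ for every move $Ia$ with $a\notin A_I^*$.

A plan *uses* a move $Jb$ if $\mu_{Jb}>0$, where $\mu_{Jb}$ is the product of the plan's probabilities from $I$ up to and including $Jb$.

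*Correctness.* Fix a plan at $I$ and let $D=d(I)+k$. Multiply equation (6) for each move $Jb$ at or below $I$ in the cut tree by $\mu_{Jb}$, and sum. We have $\sum_a\mu_{Ia}=1$, and for $J\ne I$ the sum $\sum_b\mu_{Jb}$ is the weight of the move preceding $J$. Therefore
$$\text{value of the plan}\;=\;v_D(I)-\sum_{Jb}\mu_{Jb}\,\big(v_D(J)-q_D(Jb)\big). \tag{7}$$

Suppose the system holds. By (7), every plan at $I$ has value at most $v_D(I)$, and the prescribed plans attain it. Plans beginning outside $A_I^*$ fall short by at least $\varepsilon$. So $x$ induces $\mathcal A$.

Conversely, suppose $x$ induces $\mathcal A$. Define the variables from the leaves upward by (6) and $v_D(I)=\max_a q_D(Ia)$. All slacks are then nonnegative, and every information set has a move of slack zero. So by (7), for $D=d(I)+k$, the best plan at $I$ has value $v_D(I)$, and the best plan beginning with $a$ has value $q_D(Ia)$. This gives the $\varepsilon$-constraints. A prescribed plan has value $v_D(I)$, so (7) forces every move it uses to have slack zero.

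*Size.* There are $O(\sum_I|A_I|\min\{k,k'_I\})$ new variables and distinct constraints. Each slack constraint has two entries.

For a fixed move $Ia$, list its equations (6) in order of $D$, and replace each one after the first by its difference from the preceding one. This gives an equivalent system. Each term $r_sh(s)$, and each $v$- or $q$-variable, occurs in a consecutive block of the list with an unchanging coefficient. It therefore survives in at most two equations. It also occurs in at most one list, because the last preceding follower move is unique. So the equations have $O(1)$ entries per node and per new variable. The rest of (5) has $O(|S|)$ entries. ∎

## 5. The rest of the classification

The remaining entries of the table are immediate. For completeness, we include the arguments of [KS].

**Polynomial cases.** With singleton information sets and $k=1$, the optimal actions at a reached node are those maximizing $h$ at the child. They do not depend on the leader's strategy, and choices at unreached nodes do not affect the payoff. Forbid all other actions. Under a static rule, keep only the preferred optimal action.

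For static or adversarial ties, an optimal commitment is now a maximin strategy. Lemma 3 computes one, with $X$ the set of all leader strategies. In the static case the leader is best-responding to a fixed strategy of optimal actions, so the pair is also a Nash equilibrium.

**PPAD-hardness.** Finding a Nash equilibrium of a bimatrix game is PPAD-hard [CDT]. Write such a game as a two-level tree in which the second mover does not see the first move, and let $h$ equal the follower's payoff at the leaves. For (b), let the follower move first. For (c), let her move second. In both cases her lookahead reaches the leaves, so the equilibria are those of the bimatrix game.
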